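\documentclass[a4paper,11pt]{amsart}
\usepackage{amsthm,amssymb,amsmath}
\usepackage[colorlinks=true]{hyperref}

\title{On the pluricanonical maps of 4-folds of general type with $p_g\geq 2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\bC}{{\mathbb C}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\cost}{cost}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{exmp}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
Let $X$ be a nonsingular projective 4-fold of general type with $p_g\geq 2$. We show that $\varphi_m$ is birational for every $m\geq 18$, provided that $p_g\geq 3$ or $h^{2,0}=0$. The bound $18$ cannot be lowered. In the remaining case, $\varphi_m$ has degree at most $2$ for $m\geq 18$.
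\end{abstract}
\maketitle

\section{\bf Introduction}

The $m$-canonical map $\varphi_m$ of a variety of general type is birational for large $m$, and explicit birational geometry asks for the exact threshold. For varieties with $p_g\geq 2$, the threshold is $3$ for curves, $5$ for surfaces by Bombieri \cite{Bom}, and $8$ for 3-folds by Chen \cite{Chen03}.

In dimension $4$, Chen--Chen \cite[Theorem 1.11]{EXP3} showed that $\varphi_m$ is birational for $m\geq 35$ if $p_g\geq 2$, and for $m\geq 18$ if $p_g\geq 19$. Yan \cite{Yan} lowered $35$ to $33$. Recently Yu \cite{Yu} proved that $\varphi_{14}$ is birational for 3-folds with $p_g>0$. Applied to the members of a canonical pencil, this gives $28$.

We reach the sharp bound for all 4-folds outside one class.

\begin{thm}\label{main}
Let $X$ be a nonsingular projective $4$-fold of general type with $p_g(X)\geq 2$, and let $m\geq 18$. Then:
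\begin{enumerate}
\item if $p_g(X)\geq 3$ or $h^{2,0}(X)=0$, then $\varphi_m$ is birational onto its image;
\item in every case, $\varphi_m$ is generically finite of degree at most $2$.
\end{enumerate}
\end{thm}

The following hypersurface of Brown--Kasprzyk \cite{BK} shows that $18$ is optimal in (1).

\begin{exmp}
A general $X_{36}\subset\bP(1,1,4,5,6,18)$ has canonical singularities, $K=\OO(1)$, $p_g=2$ and $h^{2,0}=0$. Its $17$-canonical map factors through the double cover onto $\bP(1,1,4,5,6)$.
\end{exmp}

We do not decide whether degree $2$ can occur when $p_g=2$ and $h^{2,0}>0$.

Restriction to a member $V$ of a canonical pencil proves the theorem at once, unless the $9$-canonical map of $V$ is non-birational. For such $V$ we use adjunction as an inequality between actual integral divisors, a technique of Chen--Hu--Jiang \cite{CHJ} and Hu--Yan \cite{HY}. If $\varphi_{18}$ is not birational, then $V$ has an involution, and every invariant rational 3-form has a pole of high order. We exclude such poles by studying valuations of a polynomial ring. The reduction to a polynomial ring uses the Lefschetz numbers of the involution when $h^{2,0}(V)=0$, and a vector field studied by Yu \cite{Yu} when $h^{2,0}(V)>0$.

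We work over $\bC$ and use the following symbols:
\begin{itemize}
\item[$\diamond$] `$\equiv$' stands for numerical equivalence;
\item[$\diamond$] `$A\succcurlyeq B$' means that $A-B$ is numerically equivalent to an effective $\bQ$-divisor.
\end{itemize}

\section{\bf Preliminaries}

\subsection{Forms and divisors}
For a rational 3-form $\eta\neq0$ and a prime divisor $\Gamma$ over a 3-fold, put $A_\eta(\Gamma)=\ord_\Gamma\eta+1$. Logarithmic forms have at most simple poles, so
\begin{equation}\label{log}
A_{\dd g_1\wedge \dd g_2\wedge \dd g_3}(\Gamma)\geq \ord_\Gamma g_1+\ord_\Gamma g_2+\ord_\Gamma g_3 .
\end{equation}
If equality holds, taking the residue shows that the initial forms of the $g_i$ along $\Gamma$ are algebraically independent.

\subsection{Setting}\label{setup}
From now on $X$ denotes the canonical model of the 4-fold. Choose general $s_0,s_1\in H^0(K_X)$, put $t=s_1/s_0$, and let $\cF=\dv(s_1-\lambda s_0)$ for a very general $\lambda$. Let $\nu:V\to\cF$ be the normalization of a moving component, and let $W\to V$ be a sufficiently high resolution. Then $W$ is of general type, and $x=(s_0/\dd t)|_W$ is a nonzero holomorphic 3-form.

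Since $K_X$ is Cartier in codimension $2$, the divisor $L=\nu^*\dv(s_0)$ is an ample effective \emph{integral} Weil divisor on $V$. Its pullback to $W$ is also denoted by $L$. Set
\begin{gather*}
l_\Gamma=\ord_\Gamma L,\qquad n_\Gamma=\ord_\Gamma x,\qquad E_m=H^0(W,mK_W)/x^m,\\
F_m=\{g\in\bC(V):\dv_V g+mL\geq0\},\qquad
\cA_m=\{\text{3-forms }\eta:\dv_V\eta+mL\geq0\}.
\end{gather*}

\begin{lem}\label{lift}
The following hold.
\begin{enumerate}
\item $n_\Gamma\leq 2l_\Gamma$ for every prime divisor $\Gamma$ on $V$. Hence $E_m\subseteq F_{2m}$, $xF_m\subseteq\cA_m\subseteq xF_{m+2}$ and $xE_9\subseteq\cA_{16}$.
\item For each $\eta\in\cA_{16}$ there is $s\in H^0(18K_X)$ with $(s/s_0^{18})|_V=\eta/x$, vanishing on the other components of $\cF$.
\item Suppose that $p_g(W)=1$, and that some holomorphic $2$-form of $W$ restricts nontrivially to a divisor $\Gamma\subset V$ with $n_\Gamma=2l_\Gamma>0$. Then $p_g(X)=2$ and $h^{2,0}(X)>0$.
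\end{enumerate}
\end{lem}
\begin{proof}
The sheaves $\OO_X(mK_X)$ are Cohen--Macaulay \cite[Corollary 5.25]{KM}, so we may ignore subsets of codimension $2$ in $\cF$. Adjunction gives $\omega_\cF=\OO_\cF(2K_X)$, and $x$ corresponds to $s_0^2$. The trace map embeds $\nu_*\omega_V$ in $\omega_\cF$, and $2L-\dv_Vx$ is the conductor. This proves (1). The trace of $\eta s_0^{16}$ is a section of $\OO_\cF(18K_X)$, which lifts because $H^1(17K_X)=0$. This proves (2).

In (3), the condition $p_g(W)=1$ forces $|K_X|$ to be composed with a pencil. So $\cF$ has at least $p_g(X)-1$ moving components. The conductor is trivial at $\Gamma$, hence $\cF$ is smooth at the generic point of $T=\nu(\Gamma)$. Thus $T$ is an irreducible component of $\{s_0=s_1=0\}$ and lies on every moving component. It follows that there is only one, and $p_g(X)=2$.

As $\lambda$ varies, restriction to $T$ maps the transcendental part of $H^2(W)$ to a constant Hodge structure, and it is nonzero on $H^{2,0}$. Semisimplicity and the global invariant cycle theorem \cite{Del} give $h^{2,0}(X)>0$.
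\end{proof}

\subsection{Threefolds of general type}
\begin{thm}\label{known}
Let $W$ be a smooth projective $3$-fold of general type.
\begin{enumerate}
\item If $p_g\geq2$ or $q>0$, then $\varphi_9$ is birational \cite{Chen03,CH}.
\item If $\chi(\OO_W)=0$, then $P_4\geq 2P_2+1$ \cite[Lemma 2.3(1)]{HY}.
\item If $p_g>0$ and the volume is $\frac1{30}$, then the canonical model is a hypersurface $y^2=f_{28}$ in $\bP(1,3,4,5,14)$ \cite[Theorem 1.2]{BDY}.
\item Let $S$ be a general fiber of a fibration $W\to\bP^1$. Then the map $H^0(k(K_W+S))\to H^0(kK_S)$ is onto for $k\geq2$. If $|mK_W-jS|\neq\emptyset$, then $K|_S\succcurlyeq\frac{j}{m+j}K_0$. Here $K$ and $K_0$ are pulled back from the canonical divisors of minimal models of $W$ and $S$ \cite[Theorem 2.2, Corollary 2.3]{CCJ}.
\end{enumerate}
\end{thm}

Suppose that $\chi(\OO_W)=0$, and let $\{(b,r)\}$ be the basket of a minimal model. Reid's formula \cite{Reid} gives $K^3=2P_2-\sum b(r-b)/r$ and, for $m\geq2$,
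\begin{equation}\label{RR}
P_{m+1}-P_m=\frac{m^2}{2}K^3+\sum\frac{\overline{mb}\,(r-\overline{mb})}{2r}>0 .
\end{equation}

\subsection{Valuations of a polynomial ring}
We call $f\in\bC[u,v,w]$ \emph{large} if, in every polynomial coordinate system and for every primitive weight $\mu\in\bZ_{\geq0}^3$,
$$\deg_\mu f\geq 2(\mu_1+\mu_2+\mu_3)+3 .$$
The next proof uses a Jacobian estimate of the kind familiar from \cite{SU}.

\begin{prop}\label{val}
Let $f$ be large and $\Omega=\dd u\wedge\dd v\wedge\dd w$. There is no pair $(\Gamma,l)$, with $\Gamma$ a divisor over the $3$-fold $y^2=f$ and $l$ a positive integer, such that
$$-\ord_\Gamma(u,v,w)\leq(4l,6l,8l),\qquad A_\Omega(\Gamma)\leq-16l,\qquad A_{\Omega/y}(\Gamma)\leq 2l+1 .$$
\end{prop}
\begin{proof}
Suppose there is such a pair. Put $p=-\frac1l\ord_\Gamma$, which takes values in $\frac1l\bZ$. Write $(a,b,c)=p(u,v,w)$ and $s=a+b+c$. Among coordinate systems with $(a,b,c)\leq(4,6,8)$, choose one with $s$ minimal. Put $d=s+A_\Omega(\Gamma)/l$. By \eqref{log} and the hypotheses,
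\begin{equation}\label{basic}
0\leq d\leq s-16,\qquad p(f)\leq 2(s-d)+4+\tfrac2l .
\end{equation}
In particular $2\leq a\leq4\leq b\leq6\leq c\leq8$. Applying \eqref{log} to $\dd g\wedge\dd v\wedge\dd w$ gives
\begin{equation}\label{der}
p(\partial_ug)\leq p(g)-a+d,
\end{equation}
and similarly for $v$ and $w$.

Let $\deg$ be the degree for the weights $(a,b,c)$. The homogeneous $g$ with $p(g)<\deg g$ span a prime ideal $I$ containing no monomial. Since $s$ is minimal, no element of $I$ has a linear term. Put $N=\deg f$, and let $k$ be the multiplicity of the top form of $f$ along the zero set of $I$. Some $k$-th derivative of this form lies outside $I$, so \eqref{der} gives $N\leq p(f)+kd$. Thus
\begin{equation}\label{upper}
N\leq 2s+4+\tfrac2l+(k-2)d .
\end{equation}
Largeness for the weights $(0,0,1)$, $(0,1,1)$ and $(1,1,2)$ gives
\begin{equation}\label{lower}
N\geq 5c,\qquad N\geq 7b,\qquad N\geq\min\{11a,\ a+5c\}.
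\end{equation}

{\bf Step 1.} We show that $k\leq3$.

Assume $I\neq0$. Applying \eqref{der} to an element of least degree gives $d>0$. So $s>16$, $b>4$ and $c>6$. We claim that an irreducible homogeneous $G\in I$ of multiplicity $e$ satisfies $\deg G>e(s-\frac{13}2)$.

Let $e=1$. The polynomial $G$ has a monomial without $u$. If this is not $v^2$, then $\deg G\geq\min\{3b,b+c\}$, which suffices. Otherwise $\deg G=2b$, and a monomial without $v$ gives $2b\geq a+c$ or $2b\geq3a$. In the second case $s>16$ forces $b>\frac{24}5$. In both cases $2b>s-\frac{13}2$.

Let $e\geq2$. Then $I$ defines a point in the torus of $\bP(a',b',c')$, where $(a,b,c)=\gamma(a',b',c')$ and $(a',b',c')$ is primitive. As $I$ has no linear terms, none of $a',b',c'$ lies in the semigroup generated by the other two. So $a'\geq3$. Restricting $G$ to one-parameter subgroups through the point shows that its Newton polygon has lattice width at least $e$. Its area is therefore at least $\frac38e^2$ by \cite{FM}, and it is at most $(\deg G)^2/(2a'bc)$. If $a'\geq4$, we get
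$$\deg G\geq e\sqrt{3bc}>e\big(b+c-\tfrac52\big)\geq e\big(s-\tfrac{13}2\big).$$
If $a'=3$, then $s>16$ and $(a,b,c)\leq(4,6,8)$ leave only $(a',b',c')=(3,5,7)$. Intersecting with the curve $v^2=\mathrm{const}\cdot uw$ through the point gives $\deg G\geq\frac{21}2\gamma e=\frac7{10}se$. The claim follows.

By the claim and \eqref{upper}, $k(s-\frac{13}2)<k(s-16)+38$. Hence $k\leq3$.

{\bf Step 2.} We exclude $l=1$.

Now $a,b,c$ are integers. For $s=16,17,18$, \eqref{lower} gives $N\geq39,42,44$, while \eqref{upper} gives $N\leq38,41,44$. So $(a,b,c)=(4,6,8)$, $d=2$, $k=3$, $N=44$ and $p(f)\leq38$. Since $c=2a$, the ideal $I$ is principal. Its generator $G$ has degree at most $14$, so $G=v^2+\alpha uw+\beta u^3$. By \eqref{der}, $p(G)\in\{10,11\}$. Every polynomial has an expansion $\sum G^jh_j$ with $\deg_vh_j\leq1$, and $p(h_j)=\deg h_j$ is even.

Suppose $p(G)=11$. The top form of $\partial_v^2f$ has degree $32$ and is divisible by $G$ exactly once. So $p(\partial_v^2f)=31$, whereas \eqref{der} bounds it by $30$.

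Suppose $p(G)=10$. Equality holds in \eqref{log} for $G,u,w$, so the terms of $f=\sum G^jh_j$ do not cancel. Thus $10j+\deg h_j\leq38$ for all $j$. This gives $\deg_wf\leq4$, contrary to largeness.

{\bf Step 3.} For $l\geq2$, we show that $c>2a$, $3c>4b$, $w^5$ occurs in $f$, and $\deg_{(2,3,4)}f\leq22$.

Put $\kappa=12-\frac2l\geq11$ and $M=3s-\kappa$. Then $N\leq M$ by \eqref{upper}. From $7b\leq M$ we get $4b\leq3a+3c-\kappa$. If also $a+5c\leq M$, then $b\geq5\kappa-12a\geq7$, which is absurd. Hence $11a\leq N<a+5c$. So $c>2a$, and $w^5$ occurs in $f$. If $4b\geq3c$, then $4-\frac2{3l}\leq a<4$, which is impossible in $\frac1l\bZ$.

Suppose $\deg_{(2,3,4)}f\geq23$. Since $c>2a$, there are $i,j$ with $2i+3j\geq23$ and $ia+jb\leq M$. Therefore $M\geq\min\{12a,10a+b,a+7b\}$. Together with $11a\leq M$ and $7b\leq M$, this gives $a+b\leq\frac8{35}M$. So
$$\tfrac{11}{105}M+\tfrac\kappa3\leq c\leq\min\{8,\tfrac M5\}.$$
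It follows that $c\geq\frac7{10}\kappa$. Hence $l\leq3$, $c=8$ and $40\leq M\leq\frac{35}{11}(24-\kappa)$. As $s\in\frac1l\bZ$, we must have $l=2$ and $M=40$, so $(a,b)=(\frac72,\frac{11}2)$. Then the minimum above exceeds $40$, a contradiction.

{\bf Step 4.} We finish the proof.

Let $\cE$ be the Euler derivation for the weights $(2,3,4)$, and let $f_m$ be the part of $f$ of weight $m$. Put
$$z_1=v^2/u^3,\qquad z_2=w/u^2,\qquad \theta=\dd\log z_1\wedge\dd\log z_2,\qquad d_1=\tfrac1l\min_gA_{\theta\wedge\dd\log g}(\Gamma).$$
The form $\theta\wedge\dd g$ is a constant multiple of $\cE g\cdot\Omega/uvw$. Hence $0\leq d_1\leq d$, and $\cE$ raises $p$ by at most $d-d_1$. By \eqref{log}, the derivations $z_i\partial_{z_i}$ of $\bC(z_1,z_2)$ raise $p$ by at most $d_1$.

Set $s'=s-d_1\geq16$ and $N'=p(f)+2(d-d_1)\leq2s'+4+\frac2l$. By Step 3, every monomial of weight at most $20$, other than $w^5$, has degree less than $5c$. Applying two of the operators $\cE-20$, $\cE-21$, $\cE-22$ to $f$, we find that $5c$, $p(f_{21})$ and $p(f_{22})$ are at most $N'$.

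The monomials in the top form of $f_m$ have distinct $v$-exponents, of the same parity and at most $7$. So there are at most four of them. After dividing by a monomial, three operators of the form $\alpha z_1\partial_{z_1}+\beta z_2\partial_{z_2}+\gamma$ isolate one term. Thus $\deg f_m\leq p(f_m)+3d_1$. Largeness now gives
$$5c\leq N',\qquad 7b\leq N'+3d_1,\qquad 11a\leq N'+3d_1 .$$
Adding these bounds for $a,b,c$ yields $816\leq51s'\leq167(4+\frac2l)-115d_1$. So $l=2$, $d_1=0$, $s=16$ and $N'\leq37$. But then $(a,b,c)\leq(3,5,7)$, which contradicts $s=16$.
\end{proof}

\section{\bf Birationality of pluricanonical maps}

Keep the notation of \S\ref{setup}. Throughout this section we assume:

{\bf ($\star$)} \emph{the $18$-canonical map of $X$ is not birational.}

By Lemma \ref{lift}, neither $\cA_{16}$ nor $|9K_W|$ defines a birational map. So $p_g(W)=1$ and $q(W)=0$ by Theorem \ref{known}(1). In particular $\chi(\OO_W)=h^{2,0}(W)$. We write $P_m=P_m(W)$.

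\subsection{The involution}
Since $q(W)=0$, a nonconstant $g\in F_a$ is a rational function, of some degree $j$, of a function $u\in F_a$ with connected general fiber $S$. We call $(g,v)$ a \emph{good pair} if $a\leq16$, $v\in F_b$ is nonconstant on $S$, and $\frac aj+b<16$. Let $C$ be a component of a general fiber of $v|_S$.

\begin{lem}\label{inv}
Suppose that a good pair exists. Then $\varphi_{18}$ has degree $2$. Its involution $\sigma$ acts on $(V,L)$ and induces the hyperelliptic involution on $C$. Every form in $\cA_{16}$ is anti-invariant, so $\sigma$ fixes $F_{16}$ and $E_9$ pointwise.
\end{lem}
\begin{proof}
Put $\epsilon=16-\frac aj-b$. We have $16L\geq(16-\frac aj)L+\frac1j\dv_\infty g$ and $bL|_S\geq\dv_\infty v|_S$. Let $C'$ be the whole fiber of $v|_S$. Two applications of Kawamata--Viehweg vanishing show that the restriction of $\cA_{16}$ to $C'$ contains
\begin{equation}\label{curve}
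H^0(C',K_{C'}+\lceil\epsilon L\rceil|_{C'})\supseteq H^0(C',K_{C'}).
\end{equation}
So $\cA_{16}$ separates the curves $C$ and has degree at most $2$ on each. Lemma \ref{lift}(2) and ($\star$) give $\deg\varphi_{18}=2$. The involution is biregular on $X$ and preserves $\dv(s_0)$. It negates $x$, because $x/(\dd u\wedge\dd v)$ is a holomorphic 1-form on $C$.
\end{proof}

Fix a good pair. For $j,k,e\geq0$, let $\cost(j,k,e)$ be the infimum of all $t$ with the following property. After blowing up $W$ and $S$, there are nef $\bQ$-divisors $M$ and $M'$ such that
$$tL\succcurlyeq jS+M,\qquad M|_S\succcurlyeq kC+M',\qquad M'\cdot C\geq2e,$$
where the effective differences do not contain $S$ and $C$ respectively. This function is homogeneous, subadditive and monotone. The count in (1) below is the usual one for Newton--Okounkov bodies \cite{LM}.

\begin{lem}\label{cost}
The following hold.
\begin{enumerate}
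\item For $m\leq9$, at least $P_m$ points $(j,k,e)\in\bZ_{\geq0}^3$ have cost at most $2m$ and satisfy $|mK_W-jS|\neq\emptyset$.
\item $\cost(1,1,1)\geq16$ and $\cost(1,1,0)\geq\frac{42}5$.
\item $E_3$ contains no rational function of $u$ of degree $\geq2$. If $u\in E_2$, then $|4K_W-3S|=\emptyset$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Restrict $H^0(mK_W-jS)$ to $S$, take the sections vanishing $k$ times along $C$, and restrict these to $C$. The resulting dimensions $r_{jk}$ add up to $P_m$. Each system on $C$ is composed with $\sigma$, so its moving part has degree at least $2(r_{jk}-1)$. Taking moving parts for $M$ and $M'$ shows that $\cost(j,k,e)\leq2m$ for $e<r_{jk}$.

(2) Put $\xi=L\cdot C$. Let $t>t_0>\cost(1,1,e)$, with $t$ an integer. By vanishing, the restriction of $\cA_t$ to $C$ contains $H^0(K_C+\Theta)$ for some $\Theta$ with $\deg\Theta\geq2e+(t-t_0)\xi$. As $\cA_{16}$ does not embed $C$, the first bound follows.

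Now let $s=\cost(1,1,0)$ and $t=\lfloor s+1/\xi\rfloor+1$. Then $|K_C+\Theta|$ is free of degree at least $4$. Since $\cA_t\subseteq xF_{t+2}$, we get $4\leq(t+2)\xi\leq(s+3)\xi+1$. Hence
$$16\leq s+2/\xi\leq s+\tfrac23(s+3).$$

(3) Suppose either assertion fails. Then $|mK_W-jS|\neq\emptyset$ for some $m,j$ with $m/j\leq\frac32$, and $|9K_W-3(K_W+S)|\neq\emptyset$. By Theorem \ref{known}(4), $|3K_S|$ is not birational. So $p_g(S)\geq2$ by Bombieri \cite{Bom} and Miyaoka \cite{Miy}.

By Fujita's semipositivity theorem, $H^0(K_W+2S)\to H^0(K_S)$ is onto. This gives a function $v$, in $E_4$ or $E_5$ respectively, which restricts to a nonconstant ratio of canonical forms on $S$. The pair $(u,v)$ is good. For this pair $\cost(1,0,0)\leq3$, and $\cost(0,1,0)\leq5$ by Theorem \ref{known}(4). This contradicts (2).
\end{proof}

\subsection{The case when $W$ has three functions of small degree}
The following lemma is a version of the Fine interior condition \cite[Appendix to \S4]{Reid}.

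\begin{lem}\label{large}
Suppose that $\bC(W)^\sigma=\bC(u,v,w)$ and $E_m^\sigma\subseteq\bC[u,v,w]$ for all $m$. If $x=\dd u\wedge\dd v\wedge\dd w/y$ and $f=y^2$ is a polynomial, then $f$ is large.
\end{lem}
\begin{proof}
Let $\Gamma$ lie over the monomial valuation with pole orders $\mu$. If $n_\Gamma=0$, then all elements of $E_m^\sigma$ have $\mu$-degree $0$. This is impossible, as $W$ is of general type. So $A_x(\Gamma)\geq2$. On the other hand $A_x(\Gamma)=e(\frac12\deg_\mu f-\sum\mu_i)$, where $e=2$ if $\deg_\mu f$ is odd and $e=1$ otherwise.
\end{proof}

\begin{prop}\label{468}
There are no algebraically independent functions $u\in F_4$, $v\in F_6$ and $w\in F_8$.
\end{prop}
\begin{proof}
Suppose there are. Then $(u,v)$ is a good pair. Let $j$ and $k$ be the numbers of components of general fibers of $u$ and $v|_S$, and let $2e=\deg w|_C$. Lemma \ref{cost}(2) gives
$$\tfrac4j+\tfrac6k\geq\tfrac{42}5,\qquad \tfrac4j+\tfrac6k+\tfrac8e\geq16 .$$
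So $j=k=e=1$ and $\bC(W)^\sigma=\bC(u,v,w)$.

Let $U=V\setminus\operatorname{Supp}L$. We claim that every prime divisor $\{G=0\}$ of $\mathbb A^3$ is dominated by a divisor of $U$ (compare \cite[\S2.4]{BDY}). If not, choose two coordinates $z_1,z_2$ with $\eta=\dd\log G\wedge\dd z_1\wedge\dd z_2\neq0$. The residue of $\eta$ vanishes on every divisor of $U$, so $\eta$ is regular on $U$. Along the components of $L$, \eqref{log} gives $A_\eta(\Gamma)\geq-14l_\Gamma$. So $\eta$ is an invariant form in $\cA_{16}$, contrary to Lemma \ref{inv}.

Thus $\OO(U)^\sigma=\bC[u,v,w]$. Put $\Omega=\dd u\wedge\dd v\wedge\dd w$. As $x$ has no zeros on $U$, the function $y=\Omega/x$ lies in $\OO(U)$. By Lemma \ref{large}, $f=y^2$ is a large polynomial. Since $\Omega\notin\cA_{16}$, some component $\Gamma$ of $L$ has $A_\Omega(\Gamma)\leq-16l_\Gamma$. By Lemma \ref{lift}(1), this contradicts Proposition \ref{val}.
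\end{proof}

\subsection{The case when $W$ has a holomorphic $2$-form}
Let $\omega\neq0$ be such a form, and define the derivation $\delta$ by $\dd g\wedge\omega=(\delta g)x$. A divisor is \emph{visible} if $\omega$ restricts nontrivially to it. We need three facts from Yu \cite[Lemma 3.2(a), Proposition 3.5 and its proof]{Yu}.
\begin{enumerate}
\item[(Y1)] If $\delta g\neq0$, then $g$ and $\delta g$ are algebraically independent.
\item[(Y2)] Some component $T$ of $\dv x$ is visible.
\item[(Y3)] On a minimal model, write locally $x=g\rho$ with $\rho$ a generator of $K$, and put $\delta_0=g\delta$. There is $z\in E_4$ with $zg^4\equiv(\delta_0g)^2-\frac23g\delta_0^2g \pmod{g^2}$. It has a pole of order exactly $2(n_\Gamma+1)$ along each visible $\Gamma$ with $n_\Gamma>0$.
\end{enumerate}

The derivation $\delta$ raises pole orders by at most $n_\Gamma+1$ along a visible $\Gamma$, and by at most $n_\Gamma$ along any other divisor. Put $\psi=\delta g/g$. Then $z+\frac13\psi^2+\frac23\delta\psi$ is locally a regular multiple of $g^{-2}$. So $z$ has a pole of order at most $2n_\Gamma$ along each non-visible divisor over $W$. Writing $z'=\delta z$, Lemma \ref{lift}(1) gives $z\in F_6$ and $z'\in F_9$. Moreover $z'$ has a pole along $T$. By (Y1),
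\begin{equation}\label{good}
(z,z')\ \text{is a good pair}.
\end{equation}

\begin{prop}\label{twoform}
If $h^{2,0}(W)>0$, then $p_g(X)=2$ and $h^{2,0}(X)>0$.
\end{prop}
\begin{proof}
Suppose not. By Lemma \ref{lift}(3), $n_\Gamma+1\leq2l_\Gamma$ for every visible component of $L$. Hence $z\in F_4$, $z'\in F_6$ and $z''\in F_8$. By Proposition \ref{468}, the functions in $F_8$ are constant on $C$.

{\bf Step 1.} We find a differential equation for $z$.

Since $\cost(1,1,0)>8$, the maps $z$ and $(z,z')$ have connected general fibers. For the same reason $F_8|_S$ is spanned by $1$ and $z'$, and an element of $F_8$ vanishing on $S$ is a function of $z$. Therefore $z''=\phi(z)+\beta z'$, with $\beta\in\bC$ and $\phi$ a rational function.

As $\int_S\omega\wedge\overline\omega>0$, every fiber of $z$ has a visible component $\Gamma$. For a finite fiber, (Y3) gives $n_\Gamma=0$, so $z'$ and $z''$ are regular along $\Gamma$. Thus $\phi$ is a polynomial. Comparing poles along $T$ shows that $\deg\phi=2$. After an affine change of $z$,
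$$z''=6z^2+5kz'-6k^2z+\epsilon .$$

Near a general point of $T$ we may write $\delta=\partial_\tau$, where $\tau^{1/(n_T+1)}$ is a local equation of $T$. Substitute the Puiseux series $z=\tau^{-2}+\cdots$ in the equation. The coefficients are determined up to the term $\tau^4$, where the compatibility condition is $k^2\epsilon=0$ (cf.\ \cite{AZ}). If $k\neq0$, then $h=(z'-2kz)^2-4z^3$ satisfies $\delta h=6kh$, contrary to (Y1). So $k=0$, and $h=z'^2-4z^3-2\epsilon z$ satisfies $\delta h=0$.

{\bf Step 2.} We obtain a contradiction from monodromy.

A general fiber $\Sigma$ of $h$ maps by $(z,z')$ to an elliptic curve $B$, with general fiber $C$. Write $\omega=\dd h\wedge\eta$. Then $\eta$ is a holomorphic 1-form on $\Sigma$, and $x$ induces $x_\Sigma=\pm(\dd z/z')\wedge\eta$. By (Y3), $\eta$ restricts to zero on each component of $\dv x_\Sigma$ which is not over $\infty\in B$. Hence the foliation defined by $\eta$ is transverse to a general fiber. So $\Sigma$ is birational to $(C\times\widetilde B)/G$, where $G\subset\operatorname{Aut}C$ fixes $\eta|_C$ and $\widetilde B\to B$ is a $G$-cover.

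A point of $B$ is a branch point exactly when its fiber contains a component of $\dv x_\Sigma$ on which $\eta$ is nonzero. By (Y2) and (Y3), the branch locus is $\{\infty\}$. Therefore $G$ is not abelian.

On the other hand, \eqref{curve} and $\cA_{16}\subseteq xF_{18}$ show that the zeros of $\eta|_C$ lie in the support of $L|_C$. Since $|K_C+\lceil6L\rceil|_C|$ is not birational, this support lies in one fiber of $C\to C/\sigma$. As $\sigma\notin G$, the group $G$ acts faithfully on $C/\sigma=\bP^1$ with a fixed point. So $G$ is cyclic, a contradiction.
\end{proof}

\subsection{The case when $W$ has no holomorphic $2$-form}
In this subsection $\chi(\OO_W)=0$. By \eqref{RR}, $P_m\geq m-1$.

\begin{lem}\label{small}
A good pair exists, $P_2=1$ and $P_3=2$.
\end{lem}
\begin{proof}
If $E_4$ is not composed with a pencil, we find a good pair with $\frac aj+b\leq6+8$. If $E_4$ is composed with a pencil but $E_5$ is not, we get $4+10$. If $E_5$ is composed with a pencil, then $|6K_W-2(K_W+S)|\neq\emptyset$. By Theorem \ref{known}(4), $E_6$ is nonconstant on $S$, and we get $\frac{10}3+12$.

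Suppose $P_3\geq3$. By Lemma \ref{cost}(3), $E_3$ is not composed with a pencil.

{\bf Case 1.} $P_2\geq2$. Take a good pair with $u\in E_2$ and $v\in E_3$. By Proposition \ref{468}, $E_4$ is constant on $C$, so the points constructed in Lemma \ref{cost}(1) for $m=4$ have $e=0$. Parts (2) and (3) of that lemma leave only $(j,k)=(0,0),(1,0),(2,0),(0,1)$. But $P_4\geq5$.

{\bf Case 2.} $P_2=1$. Here \eqref{RR} gives $\sum b=5-P_3\leq2$, and then $P_{m+1}-P_m\geq m$ for $m\geq2$. So $P_4\geq6$ and $P_5\geq10$. Take a good pair in $E_3$.

By Lemma \ref{cost}(2), all lattice points of cost at most $8$ lie on the axes. There are at least six of them. The same bounds force the three axes to reach lengths $(1,3,1)$, up to exchanging the first two. So the unit vectors cost at most $6$, $\frac83$ and $8$. Then none of
$$(2,0,0),\ (0,5,0),\ (1,2,0),\ (0,0,2),\ (1,0,1),\ (0,2,1)$$
has cost at most $10$. This leaves nine points, contrary to $P_5\geq10$.

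Hence $P_3=2$, and $P_2=1$ by \eqref{RR}.
\end{proof}

Let $Y$ be the canonical model of $W$, put $D=\dv_Yx$, and let $Y'\to Y$ be a $\sigma$-equivariant terminalization. Let $\sigma$ act on $\OO(mK_{Y'})$ by $(-1)^m\sigma^*$, and let $\Lambda(m)$ be its Lefschetz number. Vanishing, duality and Lemma \ref{inv} give
$$\Lambda(1-m)=\Lambda(m),\qquad\Lambda(1)=2,\qquad\Lambda(m)=P_m\quad(2\leq m\leq9).$$

At a fixed point of index $r$, $\sigma$ acts on the fiber of $rK$ by a sign $\varepsilon$. We call the solutions of $\zeta^r=\varepsilon$ the \emph{multipliers} of the point. They correspond to the $r$ lifts of $\sigma$ to the index-one cover. The localization theorem \cite{Tho}, applied to $\operatorname{Spec}_{Y'}\bigoplus_{m\in\bZ}\OO(mK)$, gives
$$\Lambda(m)=\sum_\zeta p_\zeta(m)\zeta^m .$$
Here $p_\zeta$ is a polynomial whose degree is at most the dimension of the locus with multiplier $\zeta$. If this locus is a single cyclic quotient point, then
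\begin{equation}\label{local}
p_\zeta=\frac1{r(1-\lambda_1)(1-\lambda_2)(1-\lambda_3)},
\end{equation}
where the $\lambda_i$ are the eigenvalues of the lift on the coordinates. Fixed surfaces have multiplier $1$. Therefore
$$\epsilon_k=\Lambda(k+2)-\Lambda(k+1)-\Lambda(k)+\Lambda(k-1)$$
is a linear combination of the $\zeta^k$, where $\zeta$ is $\pm1$ or a multiplier of a non-Gorenstein point. It is even in $k$, with $\epsilon_0=-2$ and $\epsilon_1=1$.

\begin{prop}\label{basket}
The basket of $Y'$ is $\{(1,2),(1,3),(1,r)\}$ with $r=4$ or $r=5$.
\end{prop}
\begin{proof}
We have $\sum b=3$ and $K^3=\sum b^2/r-1>0$. Apart from the two baskets in the statement, this leaves $\{2\times(1,2),(1,n)\}$ with $n\geq7$, and those in the following table. The entries are computed from \eqref{RR}.
$$
\begin{array}{l|c|c}
\text{basket}&\epsilon_2,\dots,\epsilon_7&(j,r,k)\\ \hline
3\times(1,2)&4,3,4,5,6,7&(2,2,0)\\
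2\times(1,2),(1,3)&3,2,3,3,4,5&(2,3,0)\\
2\times(1,2),(1,4)&3,1,2,3,3,3&(2,4,1)\\
2\times(1,2),(1,5)&3,1,1,2,3,3&(2,5,2)\\
2\times(1,2),(1,6)&3,1,1,1,2,3&(2,6,2)\\
(1,2),2\times(1,3)&2,1,2,1,2,3&(2,6,2)\\
(1,2),(2,5)&3,2,2,3,4,4&(2,5,2)\\
(1,3),(2,5)&2,1,1,1,2,2&(3,5,2)\\
(1,2),(2,7)&2,0,1,1,0,1&(2,7,3)\\
(3,7)&3,2,2,3,3,4&(2,7,3)\\
(1,4),(2,5)&2,0,0,1,1,0&\\
(3,8)&2,1,1,1,2,1&
\end{array}
$$
The odd sequence $\Delta_k=\epsilon_{k+j}-\epsilon_{k-j}$ involves no $\zeta$ with $\zeta^{2j}=1$. In the first ten rows, the remaining $\zeta$ all satisfy one equation $\zeta^r=\pm1$. Hence $|\Delta_k|=|\Delta_{r-k}|$. This fails for the listed $k$.

For $\{(1,4),(2,5)\}$, the triple $(2,5,2)$ applies if the point of index $4$ has sign $+1$. If its sign is $-1$, use $\Delta_k=e_{k+1}-e_{k-1}$ with $e_k=\epsilon_{k+2}+\epsilon_{k-2}$. Then $\Delta_2=1$ and $\Delta_3=5$, again a contradiction.

In the remaining cases the point of largest index is a cyclic quotient point, by the classification of terminal singularities. For $\{(3,8)\}$, taking $j=1$ gives $\Delta_5=-\Delta_3\neq0$, so the sign is $+1$. For a primitive eighth root $\zeta$, the coefficient of $\zeta^k$ in $\epsilon_k$ is then $-\frac38$. But \eqref{local} shows that its norm is a power of $2$.

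For $\{2\times(1,2),(1,n)\}$ with $n\geq7$, the eigenvalues at the point of index $n$ are $\pm\zeta,\pm\zeta,\pm\zeta^{-1}$, with signs independent of $\zeta$. So
$$Q(\zeta)=(\zeta^2-1)^3(\zeta^2+1)\big/\textstyle\prod(1-\lambda_i)$$
is a polynomial of degree $6$ without constant term. It vanishes at the multipliers with $\zeta^4=1$, since no lift is the identity. Hence
$$\Lambda(8)-2\Lambda(6)+2\Lambda(2)-\Lambda(0)=\frac1n\sum_{\zeta^n=\varepsilon}Q(\zeta)=0 .$$
But the left side equals $16-18+2-2=-2$.
\end{proof}

\begin{prop}\label{five}
The basket is not $\{(1,2),(1,3),(1,5)\}$.
\end{prop}
\begin{proof}
Otherwise $K^3=\frac1{30}$. By Theorem \ref{known}(3), $Y\setminus D$ is given by $y^2=f(u,v,w)$, where $f$ has degree at most $28$ for the weights $(3,4,5)$. Moreover $x=\Omega/y$ with $\Omega=\dd u\wedge\dd v\wedge\dd w$. By Lemma \ref{large}, $f$ is large. The weights $(0,1,1)$, $(1,1,2)$ and $(1,1,1)$ show that $f$ contains $v^7$, $uw^5$, and one of $u^8v$, $u^9$.

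We claim that $(Y,\frac56D)$ is log canonical. Let $\bar f$ be the part of $f$ of degree $28$. The curve $\{\bar f=0\}\subset\bP(3,4,5)$ meets $\{u=0\}$ in at most two points and is quasi-smooth there. So it is reduced, with at most two components. Its arithmetic genus is $4$. Hence its singular points other than $P=(1:0:0)$ have $\delta$-invariant at most $5$, and are simple. By inversion of adjunction, $(Y,D)$ is log canonical away from $P$. The same holds over $P$ if $u^8v$ occurs.

If only $u^9$ occurs, the index-one cover over $P$ is smooth, and $D$ is given by $y^2=g(v,w)=\bar f(1,v,w)$. It suffices to see that $g$ has log canonical threshold at least $\frac13$. This is clear if its multiplicity is at most $3$. Otherwise $g$ contains $w^5$ and $v^7$, and possibly $vw^3$, $v^4$, $v^3w^2$, $v^5w$, $v^2w^4$. Up to coefficients, some weighted initial form of $g$ is one of
$$v(w^3+\alpha v^3),\quad v^4+w^5,\quad w^2(w^3+v^3),\quad w^5+v^5w,\quad w^5+v^7 .$$
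Each has threshold at least $\frac13$. This proves the claim.

Since $\Omega\notin\cA_{16}$, some component $\Gamma$ of $L$ has $A_\Omega(\Gamma)\leq-16l$, where $l=l_\Gamma$. Put $e=\ord_\Gamma D$. The claim gives $\frac{11}6e\leq A_x(\Gamma)\leq2l+1$. The pole orders of $u,v,w$ are integers bounded by $3e,4e,5e$, and their sum is at least $16l$ by \eqref{log}. If $l\geq3$, then $12e<16l$. If $l=2$, the sum is at most $8+10+13<32$. If $l=1$, the pole orders are at most $(4,6,8)$, and Proposition \ref{val} gives a contradiction.
\end{proof}

\begin{prop}\label{four}
The basket is not $\{(1,2),(1,3),(1,4)\}$.
\end{prop}
\begin{proof}
Otherwise $K^3=\frac1{12}$ and $(P_2,\dots,P_{10})=(1,2,3,4,6,8,11,14,18)$. Since $12K^2\cdot T\in\bZ$ for every prime divisor $T$ on $Y$, the divisor $D$ is reduced and irreducible.

{\bf Step 1.} We describe the quotient $Z=Y/\sigma$.

All multipliers satisfy $\zeta^8=1$ or $\zeta^6=1$. So the values $(\epsilon_2,\dots,\epsilon_7)=(2,0,1,1,1,1)$ determine
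$$\epsilon_k=\tfrac23-\tfrac23\cos\tfrac{2\pi k}3-\cos\tfrac{\pi k}2-\tfrac12\cos\tfrac{\pi k}4-\tfrac12\cos\tfrac{3\pi k}4 .$$
Thus $\Lambda(10)=16$, and $E_{10}$ contains an anti-invariant function $y\neq0$.

The formula also shows that $Y'$ has points of indices $3,2,4$ with multipliers of orders $3,4,8$. Their images in $Y$ are distinct, because two multipliers of a point of index $r$ differ by an $r$-th root of unity. The coefficient of $(-1)^k$ is a nonzero multiple of the total $K$-degree of the fixed curves with multiplier $-1$. It vanishes, so $Y$ has no such curve.

Let $R$ be the canonical ring of $W$ and $B=R^\sigma$, so that $Z=\operatorname{Proj}B$. Both rings are Cohen--Macaulay, since $q=h^{2,0}=0$. The $\bC^*$-action on the punctured cone over $Z$ has stabilizers of orders $3,4,8$ over three points $Q_3,Q_4,Q_8$. All other stabilizers are trivial, except for order $2$ over finitely many points. Let $H\subset Z$ be the image of $D$. By duality, $H^3(Z,mH)=0$ for $m\geq-8$.

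{\bf Step 2.} Choose $u\in B_3\setminus\bC x^3$. We show that $\cC=\operatorname{Proj}B/(x,u)$ is an integral curve whose punctured cone is smooth.

The curve $\cC$ is Cohen--Macaulay of degree $\frac18$ and contains $Q_4$ and $Q_8$. It satisfies $H^1(\OO_\cC(m))=0$ for $m\geq-4$, and $h^0(\OO_\cC(5))=1$.

Let $\gamma$ be a reduced component of $\cC$. Let $\widetilde\gamma$ be given by the normalization of its cone, and put $\mathcal D_m=\OO_{\widetilde\gamma}(m)/\OO_\gamma(m)$. The vanishing of $H^1$ passes to $\gamma$, so $\mathcal D_m=0$ for $-4\leq m\leq-1$. Hence the cone over $\gamma$ is normal except possibly over $Q_8$. Moreover $\widetilde\gamma=\bP^1$ is polarized by a $\bQ$-divisor $H_\gamma$ with $\deg\lceil H_\gamma\rceil=\deg\lceil2H_\gamma\rceil=1$.

Write $\deg H_\gamma=1-\sum\alpha_i$, where the $\alpha_i$ are the coefficients of $\lceil H_\gamma\rceil-H_\gamma$. This degree lies in $\frac1{24}\bZ$. If it is $\frac1{24}$, then $\alpha=\frac13$ at $Q_3$ and the other $\alpha_i$ add up to $\frac58$. Such a curve misses $Q_4$. Indeed, otherwise $\alpha=\frac14$ there, all $\alpha_i$ are less than $\frac12$, and $\deg\lceil2H_\gamma\rceil=2$.

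So if $\cC$ is not integral, it is reduced with two components. One has degree $\frac1{24}$. The other has degree $\frac1{12}$ and coefficients $\frac23,\frac14$. On both, $\deg\lfloor5H_\gamma\rfloor<0$. This contradicts $h^0(\OO_\cC(5))=1$. Hence $\cC=\gamma$.

Over $Q_8$, the involution acts freely on the cone over $Y$. So $B$ is Gorenstein there, and $\omega_B$ has a local generator of degree $3$ modulo $8$. Then $\omega_{B/(x,u)}$ has a local generator of degree $-1$. If the cone over $\cC$ were not normal there, duality would give $\mathcal D_1\neq0$. Then $H_\gamma$ would have a nonzero section. That section would vanish to order at least $\frac14$ at $Q_4$, although $\deg H_\gamma=\frac18$. This proves Step 2.

{\bf Step 3.} We show that the invariant form $yx$ lies in $\cA_{16}$.

The curve $\cC$ is ample on $H$. By Step 2, $(Z,H)$ is plt outside finitely many points, at which $6H$ is Cartier. Let $\pi:Z'\to Z$ be any log resolution, with strict transform $H'$ of $H$. For $t\geq1$, the inclusion
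$$\mathcal J_t=\pi_*\OO(K_{Z'}+H'+\lceil t\pi^*H\rceil)\subseteq\OO_Z(K_Z+(t+1)H)$$
has a cokernel $\mathcal Q_t$ supported at those points, and $\mathcal Q_{t+6}\cong\mathcal Q_t$. Vanishing on $Z'$ and $H'$ gives $H^1(\mathcal J_t)=0$. Since $\sigma$ fixes $E_4$, we have $H^0(K_Z+3H)=0$. So $\mathcal Q_8\cong\mathcal Q_2=0$, and $yx\in H^0(\mathcal J_8)$.

Consequently $A_{yx}(\Gamma)>-8\ord_\Gamma D\geq-8n_\Gamma\geq-16l_\Gamma$ for every prime divisor $\Gamma\neq D$ on $V$. If $D$ appears on $V$, then $\ord_D(yx)\geq-9$ and $l_D\geq1$. So $yx\in\cA_{16}$, which contradicts Lemma \ref{inv}.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
Since $p_g(X)>0$, it is enough to treat $m=18$. Suppose that ($\star$) holds. Propositions \ref{basket}, \ref{five} and \ref{four} show that $h^{2,0}(W)>0$. Then Proposition \ref{twoform} gives (1), while \eqref{good} and Lemma \ref{inv} give (2). \qed

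\end{document}
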